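\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Spectral rigidity near an ellipse]{An elementary proof that dihedrally symmetric billiard tables near an ellipse are deformationally spectrally rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Fierobe, Kaloshin and Sorrentino: if a dihedrally symmetric billiard table is close to an ellipse, then its only length-isospectral deformations through dihedrally symmetric tables are rigid motions. The proof works in the $\CC^5$ topology for every ellipse, the disk included. It uses periodic orbits only, and needs neither KAM theory nor Mather's beta function. The main ingredient is an elementary inequality for Riemann sums with displaced nodes, which reduces the problem by compactness to the ellipse itself.
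\end{abstract}

\maketitle

\section{Introduction}

A \emph{Birkhoff table} is a bounded convex domain $\Omega\subset\RR^2$ whose boundary has everywhere positive curvature. In this article all boundaries are of class $\CC^5$. A billiard trajectory in $\Omega$ is a broken line with vertices on $\partial\Omega$ whose two sides at each vertex make equal angles with the boundary. An impact is described by its arc-length position $s$ and by the angle $\varphi\in(0,\pi)$ from the positive tangent to the outgoing side. The \emph{billiard map} takes each impact to the next one. It is a $\CC^4$ diffeomorphism that preserves the area form $\sin\varphi\,ds\wedge d\varphi$; see \cite{Siburg,Tabach}.

\subsection{Length Spectrum and Spectral Rigidity}

The \emph{length spectrum} $\LL(\Omega)$ consists of the positive integer multiples of the lengths of periodic trajectories and of the perimeter of $\Omega$. We ask whether the shape of a table can change while this set stays fixed.

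\begin{definition}\label{def:family}
A \emph{deformation} is a family $(\Omega_\tau)_{\tau\in I}$ of Birkhoff tables, indexed by an interval $I\ni0$, whose boundaries are parametrized by embeddings $c_\tau:\mathbb S^1\to\RR^2$ such that $\tau\mapsto c_\tau$ is continuous with values in $\CC^5$ and continuously differentiable with values in $\CC^2$. It is \emph{isospectral} if $\LL(\Omega_\tau)$ is independent of $\tau$.
\end{definition}

A table is \emph{dihedrally symmetric} if it has both a center of symmetry and an axis of symmetry. The axis then passes through the center.

\subsection{Main Result}

\begin{mainthm}
For every ellipse $\EE$ there is $\varepsilon>0$ with the following property. If $(\Omega_\tau)_{\tau\in I}$ is an isospectral deformation consisting of dihedrally symmetric Birkhoff tables, and $\Omega_0$ is $\varepsilon$-$\CC^5$-close to $\EE$, then every $\Omega_\tau$ is the image of $\Omega_0$ under a rigid motion.
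\end{mainthm}

\begin{remark}
\textbf{(i)} Closeness refers to parametrizations of the boundaries. Definition~\ref{def:family} covers all families that are jointly $\CC^5$ in the parameter and the boundary point, as well as all $\CC^1$ curves of $\CC^5$ embeddings. Thus we obtain the main theorem of \cite{FKS} with $r=5$, and hence with any $r\geq5$. In \cite{FKS} the smoothness $r$ is an unspecified integer depending on $\EE$.

\textbf{(ii)} Only $\Omega_0$ has to be close to $\EE$, and the symmetry axes may depend on $\tau$ in any way. As in \cite{FKS}, no explicit value of $\varepsilon$ is obtained.
\end{remark}

\subsection{Comparison with Previous Literature}

De Simoi, Kaloshin and Wei \cite{DKW} proved deformational rigidity for axially symmetric $\CC^9$ tables near a disk. They expand the symmetric orbits of rotation number $1/q$ in Lazutkin's coordinates \cite{Lazutkin}, up to an error $\OO(q^{-4})$, and invert the resulting operator on a weighted space of Fourier series. Near a general ellipse, this method leaves a finite-dimensional kernel. Fierobe, Kaloshin and Sorrentino \cite{FKS} remove that kernel by varying Mather's beta function along a Whitney-smooth family of KAM curves and differentiating in the rotation number.

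Our proof is simpler in both parts.
\begin{itemize}
\item[(i)] The refined expansion and the operator estimates of \cite{DKW} are not needed. Lazutkin's leading-order approximation, proved below from Taylor's formula, is enough. This is due to Proposition~\ref{prop:sampling}, which we have not seen elsewhere.
\item[(ii)] Invariant curves of perturbed tables are not needed. We first let the table tend to the ellipse at a fixed rational rotation number, and only then let the period grow.
\end{itemize}

The other ideas are known, and we include their proofs. Maximizing inscribed polygons goes back to Birkhoff \cite{Birkhoff}. The use of Sard's theorem and of symmetric maximal orbits, and the comparison of orbit sums with Riemann sums in a weighted supremum norm, are taken from \cite{DKW}; see also \cite{Siburg}. That a symmetric function on an ellipse is determined by its averages over caustics is an idea of Guillemin and Melrose \cite{GM}, also used in \cite{HZ,PT} and \cite[Appendix~C]{FKS}. We describe tables by their support functions, as in \cite{BM,Bialy}.

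\subsubsection{Other related works}
Hezari and Zelditch \cite{HZ} proved infinitesimal Laplace spectral rigidity of ellipses under dihedral symmetry. Ayub and De Simoi \cite{AD} give numerical evidence that, for the length spectrum, one axis of symmetry suffices. The local results on Birkhoff's conjecture in \cite{KS,Huang} require no symmetry, but they assume whole invariant curves of periodic points, which a table near an ellipse need not have.

\subsection{Organization of the Article}
\begin{itemize}
\item Section~\ref{sec:outline} summarizes the argument.
\item Section~\ref{sec:deformations} derives the conditions imposed by periodic orbits.
\item Section~\ref{sec:infinitesimal} shows that near an ellipse they have only the zero solution.
\item Section~\ref{sec:main} deduces the Main Theorem.
\item Appendix~\ref{app:sums} proves the inequality for Riemann sums, and Appendix~\ref{app:ellipse} treats the ellipse itself.
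\end{itemize}

\section{Outline of the proof of the Main Theorem}\label{sec:outline}

The normal velocity $n$ of an isospectral deformation has a vanishing weighted sum along each symmetric maximal periodic orbit. We call a function with this property \emph{null}. Suppose that tables $\Omega_i\to\EE$ carry nonzero null functions $n_i$.

\medskip
\noindent\textbf{Step 1 (orbits winding once).}
The sums along these orbits are Riemann sums whose nodes and weights are perturbed by $\OO(q^{-2})$. Their vanishing gives a uniform decay of Fourier coefficients. After rescaling, a subsequence of $(n_i)$ therefore converges uniformly to a nonzero null function $n$ of the ellipse.

\medskip
\noindent\textbf{Step 2 (orbits winding many times).}
In an ellipse, long periodic orbits equidistribute on invariant curves. The averages of $n$ over these curves vanish, which gives $n=0$ by a moment argument. For a disk, the Riemann sums of Step 1 are exact and already give $n=0$.

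\medskip
\noindent\textbf{Conclusion.}
This contradiction shows that the normal velocity vanishes whenever the table is near $\EE$. The connectedness of $I$ completes the proof.

\section{Isospectral deformations and symmetric periodic orbits}\label{sec:deformations}

\subsection{Support function and deformation map}

Put $N(\psi)=(\cos\psi,\sin\psi)$ and $T=N'$. Let $\gamma(\psi)$ be the point of $\partial\Omega$ with outward normal $N(\psi)$, and let $h=\langle\gamma,N\rangle$ be the \emph{support function}. Then
\[
\gamma=hN+h'T,\qquad \gamma'=\rho T,\qquad \rho=h+h''>0,
\]
where $\rho$ is the radius of curvature. Since $\gamma$ is $\CC^4$ and $h'=\langle\gamma,T\rangle$, the function $h$ is $\CC^5$, and it depends continuously on the boundary in the $\CC^5$ topology.

We call a function of $\psi$ \emph{symmetric} if it is even and $\pi$-periodic. A table is \emph{normalized} if $h$ is symmetric, that is, if both coordinate axes are axes of symmetry.

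For a deformation, write $\gamma_\tau(\psi)=c_\tau(t_\tau(\psi))$. The implicit function theorem, applied to $\langle c_\tau'(t),N(\psi)\rangle=0$, shows that $t_\tau(\psi)$ is jointly $\CC^1$, and $\CC^4$ in $\psi$. Hence the \emph{deformation map}
\[
n_\tau:=\partial_\tau h_\tau=\langle\partial_\tau\gamma_\tau,N\rangle=\langle(\partial_\tau c_\tau)\circ t_\tau,N\rangle
\]
is jointly continuous, and $\CC^2$ in $\psi$.

Consider the chord from $\gamma(\psi_-)$ to $\gamma(\psi_+)$, where $0<\psi_+-\psi_-<2\pi$. Let $\varphi_\pm\in(0,\pi)$ be its angles with the positive tangents at its ends. Its direction is $T(\theta)$, with $\theta=\psi_-+\varphi_-=\psi_+-\varphi_+$. The chord is orthogonal to $N(\theta)$, which gives the classical identity
\begin{equation}\label{eq:chord}
\int_{\psi_-}^{\psi_+}\rho(t)\sin(t-\theta)\,dt=0.
\end{equation}
Splitting the integral at $\theta$, we get $(1-\cos\varphi_\pm)\min\rho\leq(1-\cos\varphi_\mp)\max\rho$. Thus, with $C$ depending only on $\max\rho/\min\rho$,
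\begin{equation}\label{eq:comparable}
C^{-1}\leq\varphi_+/\varphi_-\leq C.
\end{equation}

\subsection{Maximal chains}

Let $\Omega$ be normalized and let $1\leq p\leq q$ be integers. A \emph{$(p,q)$-chain} is a sequence $(\psi_0,\dots,\psi_q)$ with
\[
\psi_0=0,\qquad\psi_q=p\pi,\qquad0\leq\psi_{k+1}-\psi_k\leq2\pi.
\]
These sequences form a compact set that does not depend on $\Omega$. A chain is \emph{maximal} if it maximizes the length $\sum_{k=0}^{q-1}|\gamma(\psi_{k+1})-\gamma(\psi_k)|$ on this set.

\begin{proposition}\label{prop:chain}
A maximal chain has no side of length zero and is a piece of a billiard trajectory. Twice its length belongs to $\LL(\Omega)$.
\end{proposition}

\begin{proof}
The maximal length is positive. So if there were a side of length zero, some vertex $\psi_k$ with $0<k<q$ would join such a side to a side of positive length. Move $\psi_k$ slightly, so that both adjacent increments lie in $(0,2\pi)$. Three distinct boundary points are never collinear, so the triangle inequality shows that the length increases, a contradiction.

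The maximum is therefore a critical point, which means that the reflection law holds for $0<k<q$. The two ends lie on the horizontal axis, which is normal to $\partial\Omega$. Hence the chain and its mirror image in this axis form a periodic trajectory.
\end{proof}

We write $\varphi_0,\dots,\varphi_q$ for the angles at the vertices of a maximal chain, so that
\begin{equation}\label{eq:step}
\psi_{k+1}-\psi_k=\varphi_k+\varphi_{k+1}.
\end{equation}
The symbol $\sum'$ denotes a sum over $0\leq k\leq q$ in which the first and last terms are halved.

\begin{definition}
A continuous symmetric function $n$ is \emph{null} for a normalized table if, for all $1\leq p\leq q$, some maximal $(p,q)$-chain satisfies
\begin{equation}\label{eq:null}
{\sum}'\,n(\psi_k)\sin\varphi_k=0.
\end{equation}
\end{definition}

\subsection{$\tau$-variation of lengths}

The next two statements follow the approach of \cite[Section~4]{DKW}.

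\begin{proposition}\label{prop:sard}
The set $\LL(\Omega)$ has measure zero. In particular, a continuous function from an interval to $\LL(\Omega)$ is constant.
\end{proposition}

\begin{proof}
Fix $q\geq2$, and assign to $(s,\varphi)$ the perimeter of the closed polygon through the first $q$ impact points of its orbit. This function of two variables is $\CC^2$ near the points of period $q$, and by the reflection law these points are critical. By Sard's theorem, the critical values of a real $\CC^2$ function on a surface have measure zero. A countable union gives the result.
\end{proof}

\begin{proposition}\label{prop:variation}
If an isospectral deformation consists of normalized tables for $\tau$ in an open interval, then $n_\tau$ is null for $\Omega_\tau$ throughout that interval.
\end{proposition}

\begin{proof}
Clearly $n_\tau$ is symmetric. The maximal length of $(p,q)$-chains is continuous in $\tau$, hence constant by Propositions~\ref{prop:chain} and~\ref{prop:sard}. Fix a chain that is maximal for $\Omega_{\tau_0}$. Its length in $\Omega_\tau$ has a maximum at $\tau=\tau_0$, so at that parameter
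\[
\sum_{k=0}^{q-1}\big\langle\partial_\tau\gamma_\tau(\psi_{k+1})-\partial_\tau\gamma_\tau(\psi_k),\,T(\psi_k+\varphi_k)\big\rangle=0.
\]
By \eqref{eq:step} and the identity $T(\psi-\varphi)-T(\psi+\varphi)=2\sin\varphi\,N(\psi)$, an interior vertex contributes $2n_\tau(\psi_k)\sin\varphi_k$. At each end $\partial_\tau\gamma_\tau=n_\tau N$, and the contribution is $n_\tau(\psi_k)\sin\varphi_k$. This gives \eqref{eq:null}.
\end{proof}

\subsection{Periodic orbits winding once}

The \emph{Lazutkin coordinate} of a normalized table is
\[
x(\psi)=\frac1\Lambda\int_0^\psi\rho^{1/3},\qquad\Lambda=\int_0^\pi\rho^{1/3}.
\]
It is odd, and we have scaled it so that $x(\psi+\pi)=x(\psi)+1$.

\begin{proposition}\label{prop:lazutkin}
For a maximal $(1,q)$-chain, put
\[
x_k=x(\psi_k),\qquad w_k=2q\Lambda^{-1}\rho(\psi_k)^{1/3}\sin\varphi_k.
\]
There is $K$, depending only on a bound for $\|\log\rho\|_{\CC^3}$, such that
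\begin{equation}\label{eq:nodes}
|x_k-k/q|\leq Kq^{-2},\qquad|w_k-1|\leq Kq^{-2},\qquad0\leq k\leq q.
\end{equation}
\end{proposition}

\begin{proof}
Put $g=\frac13\log\rho$ and $y=\rho(\psi)^{1/3}\varphi$. For one side of the chain, write $\psi_\pm=m\pm d$ and $\varphi_\pm=d\mp\sigma$. Here $d\leq\pi/2$, and $|\sigma|/d$ is bounded away from $1$ by \eqref{eq:comparable}. Identity \eqref{eq:chord} and Taylor's formula give
\[
\tan\sigma=\frac{\int_{-d}^d\rho(m+t)\sin t\,dt}{\int_{-d}^d\rho(m+t)\cos t\,dt}
=\frac{\frac23\rho'(m)d^3+\OO(d^5)}{2\rho(m)d+\OO(d^3)}.
\]
Thus $\sigma=g'(m)d^2+\OO(d^4)$; when $d$ is not small, this estimate is trivial. It follows that
\[
\log(\varphi_-/\varphi_+)=2g'(m)d+\OO(d^3)=g(\psi_+)-g(\psi_-)+\OO(d^3),
\]
and that $y_-=(d+\sigma)e^{g(m-d)}=d\,e^{g(m)}+\OO(d^3)$. For the $k$-th side we have therefore shown
\begin{equation}\label{eq:lazutkin}
\log(y_{k+1}/y_k)=\OO(d_k^3),\qquad\Lambda(x_{k+1}-x_k)=2y_k+\OO(d_k^3).
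\end{equation}

Since $\sum d_k=\pi/2$, the first relation shows that all ratios $y_k/y_l$ are bounded. By \eqref{eq:comparable}, $d_k$ is comparable to $y_k$. Hence $d_k$ and $y_k$ are $\OO(1/q)$, and the first relation now gives $y_k=y_0+\OO(q^{-3})$. Summing the second relation gives $\Lambda x_k=2ky_0+\OO(q^{-2})$. As $x_q=1$, we get $2qy_0=\Lambda+\OO(q^{-2})$. Together with $\sin\varphi_k=\varphi_k(1+\OO(q^{-2}))$, this proves both estimates.
\end{proof}

\section{Infinitesimal rigidity}\label{sec:infinitesimal}

Place the center of $\EE$ at the origin. For a table $\Omega$ centered at the origin, set
\[
D(\Omega)=\min_{\alpha\in\RR}\|h_\Omega-h_\EE(\cdot+\alpha)\|_{\CC^5}.
\]
This quantity is continuous in $\Omega$ and invariant under rotations.

\begin{theorem}\label{thm:linear}
There is $\varepsilon_0>0$ such that a normalized table $\Omega$ with $D(\Omega)<\varepsilon_0$ has no nonzero null function of class $\CC^2$.
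\end{theorem}

\begin{proof}
Otherwise there are normalized tables $\Omega_i$ with $D(\Omega_i)\to0$ and nonzero null functions $n_i\in\CC^2$. Along a subsequence, their support functions converge in $\CC^5$ to that of a normalized ellipse $\EE'$. Let $\rho^{(i)},x^{(i)}$ and $\rho,x$ be the radii of curvature and Lazutkin coordinates of $\Omega_i$ and $\EE'$. Define even $1$-periodic $\CC^2$ functions $v_i$ by
\[
n_i=(\rho^{(i)})^{1/3}\cdot(v_i\circ x^{(i)}),
\]
and rescale $n_i$ so that $\|v_i\|_\infty=1$.

For $p=1$, condition \eqref{eq:null} reads $\sum'w_kv_i(x_k)=0$, and \eqref{eq:nodes} holds with $K$ independent of $i$. By Proposition~\ref{prop:sampling}, the $j$-th Fourier coefficient of $v_i$ is $\OO(j^{-2})$, uniformly in $i$. A subsequence therefore converges uniformly to a function $v$ with the same Fourier decay and with $\|v\|_\infty=1$. Then $n_i$ converges uniformly to $n=\rho^{1/3}\cdot(v\circ x)\neq0$.

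The function $n$ is null for $\EE'$. Indeed, fix $(p,q)$ and choose for each $i$ a maximal chain of $\Omega_i$ on which $n_i$ satisfies \eqref{eq:null}. The length functions converge uniformly, so a subsequence of these chains converges to a maximal chain of $\EE'$. The limit has no side of length zero, by Proposition~\ref{prop:chain}. Hence the angles converge too, and \eqref{eq:null} passes to the limit.

If $\EE'$ is not a disk, this contradicts Proposition~\ref{prop:ellipse}. If $\EE'$ is a disk, all angles of a maximal $(1,q)$-chain are equal and $x_k=k/q$. Then $\sum'v(k/q)=0$ for all $q\geq1$, and Proposition~\ref{prop:exact} gives $v=0$, again a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The center $\frac12(\gamma_\tau(0)+\gamma_\tau(\pi))$ of $\Omega_\tau$ is $\CC^1$ in $\tau$, so we may translate it to the origin. For $\varepsilon$ small enough, $D(\Omega_0)<\varepsilon_0$.

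\medskip
\noindent\textbf{Claim.} \emph{If $D(\Omega_{\tau_0})<\varepsilon_0$ and $\Omega_{\tau_0}$ is not a disk, then $\Omega_\tau$ is a rotation of $\Omega_{\tau_0}$ for all $\tau$ near $\tau_0$.}

\smallskip
Choose $j\geq1$ such that $z(\tau)=\int_0^{2\pi}h_\tau(\psi)e^{-\mathrm ij\psi}d\psi$ is nonzero at $\tau_0$. Rotating $\Omega_\tau$ by an angle that is $\CC^1$ in $\tau$, we may assume that $z(\tau)>0$ and $D(\Omega_\tau)<\varepsilon_0$ on an interval $I_0$ which is a neighborhood of $\tau_0$ in $I$. If $h_\tau(\cdot+\alpha)$ is even, then $e^{\mathrm ij\alpha}z(\tau)$ is real, so $\alpha\in\frac\pi j\ZZ$. Hence the finitely many closed sets
\[
\{\tau\in I_0:\ h_\tau(\cdot+l\pi/j)\text{ is even}\},\qquad0\leq l<j,
\]
cover $I_0$, and the union of their interiors is dense in $I_0$. On an open interval contained in one of them, a fixed rotation normalizes all the tables. There $\partial_\tau h_\tau=0$, by Proposition~\ref{prop:variation} and Theorem~\ref{thm:linear}. By continuity $\partial_\tau h_\tau=0$ on $I_0$, which proves the Claim.

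\medskip
Suppose that some $\tau_0$ satisfies the hypotheses of the Claim. The set of $\tau$ for which $\Omega_\tau$ is a rotation of $\Omega_{\tau_0}$ is closed in $I$. It is also open, because the Claim applies at each of its points. So it equals $I$.

Otherwise, every $\Omega_\tau$ with $D(\Omega_\tau)<\varepsilon_0$ is a disk centered at the origin. The perimeter of $\Omega_\tau$ is constant by Proposition~\ref{prop:sard}, so these disks all equal $\Omega_0$. The open set $\{\tau:D(\Omega_\tau)<\varepsilon_0\}$ thus coincides with the closed set $\{\tau:\Omega_\tau=\Omega_0\}$, and again equals $I$.\qed

\appendix

\section{Riemann sums with displaced nodes}\label{app:sums}

For a continuous even $1$-periodic function $v$ with Fourier series $\sum_{j\geq0}\widehat v_j\cos(2\pi jx)$, put
\[
M(v)=\sup_{j\geq1}j^2|\widehat v_j|,\qquad R_q(v)=\frac1q\,{\sum}'\,v(k/q).
\]
Note that $M(v)$ is finite when $v\in\CC^2$.

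\begin{proposition}\label{prop:exact}
If $M(v)<\infty$ and $R_q(v)\to0$, then $\widehat v_0=0$ and
\[
M(v)\leq3\sup_{q\geq1}q^2|R_q(v)|.
\]
\end{proposition}

\begin{proof}
The Riemann sums tend to $\widehat v_0$, so $\widehat v_0=0$ and $R_q(v)=\sum_{l\geq1}\widehat v_{lq}$. Since $\sum_{l\geq2}l^{-2}<\frac23$, we get $q^2|\widehat v_q|\leq q^2|R_q(v)|+\frac23M(v)$. Now take the supremum over $q$.
\end{proof}

\begin{proposition}\label{prop:sampling}
Let $v\in\CC^2$ be even and $1$-periodic, with $\|v\|_\infty=1$. Suppose that for every $q\geq1$ there are nodes $x_0=0,x_1,\dots,x_q=1$ and weights $w_0,\dots,w_q$ that satisfy \eqref{eq:nodes} and $\sum'w_kv(x_k)=0$. Then $M(v)$ is bounded by a constant depending only on $K$.
\end{proposition}

The mean value theorem would bound $M(v)$ in terms of $\|v'\|_\infty$, which is not enough. We gain by noting that $v'$ matters only on a sparse and evenly spread set.

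\begin{proof}
Write $M=M(v)$, and let $C$ denote constants depending only on $K$. Comparison with an integral gives $\sum_{j\geq1}\min(A,Bj^{-2})\leq2\sqrt{AB}$ for $A,B\geq0$. As $|\widehat v_j|\leq\min(2,Mj^{-2})$, Parseval's identity yields, for $s>0$,
\begin{align}
\|v'\|_2^2&=2\pi^2\sum_{j\geq1}j^2\widehat v_j^{\,2}\leq CM\sum_{j\geq1}\min(2,Mj^{-2})\leq CM^{3/2},\label{eq:L2}\\
\|v'(\cdot+s)-v'\|_2^2&=8\pi^2\sum_{j\geq1}j^2\widehat v_j^{\,2}\sin^2(\pi js)\notag\\
&\leq CM^2\sum_{j\geq1}\min(s^2,j^{-2})\leq CM^2s.\label{eq:shift}
\end{align}

Fix $q$, and let $\chi(x)$ be the number of $k\in\ZZ$ with $|x-k/q|\leq Kq^{-2}$. This function is $1/q$-periodic, is at most $2K+1$, and has integral $2Kq^{-2}$ over each period. In particular $\int_0^1\chi^2\leq C/q$. By hypothesis,
\[
qR_q(v)={\sum}'\big(v(k/q)-v(x_k)\big)+{\sum}'(1-w_k)v(x_k),
\]
and therefore
\begin{equation}\label{eq:Rq}
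q^2|R_q(v)|\leq q\int_0^1\chi|v'|+K.
\end{equation}

Let $0<\eta\leq1$. Multiply the inequality
\[
|v'(x)|\leq|v'(x+s)|+|v'(x+s)-v'(x)|
\]
by $\chi(x)$, integrate over $x\in[0,1]$, and average over $s\in[0,\eta/q]$. In the first term, substitute $t=x+s$ and note that the average of $\chi(t-s)$ over $s$ is at most $2K/(\eta q)$. In the second, use the Cauchy--Schwarz inequality and \eqref{eq:shift}. We obtain
\[
\int_0^1\chi|v'|\leq\frac{2K}{\eta q}\|v'\|_1+\frac{C}{\sqrt q}\,M\sqrt{\frac\eta q}.
\]
With \eqref{eq:L2} and \eqref{eq:Rq}, this gives $q^2|R_q(v)|\leq C(1+\eta^{-1}M^{3/4}+\eta^{1/2}M)$ for all $q$. Proposition~\ref{prop:exact} then gives
\[
M\leq C\big(1+\eta^{-1}M^{3/4}+\eta^{1/2}M\big).
\]
Choose $\eta$ so that $C\eta^{1/2}\leq\frac12$. Since $M$ is finite, $M\leq2C(1+\eta^{-1}M^{3/4})$, which bounds $M$.
\end{proof}

\section{Ellipses have no nonzero null functions}\label{app:ellipse}

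\begin{proposition}\label{prop:ellipse}
If $n$ is null for a normalized ellipse with semi-axes $a>b$, then $n=0$.
\end{proposition}

\subsection{Invariant curves of an ellipse}

Up to exchanging the axes, $h^2=a^2\cos^2\psi+b^2\sin^2\psi$. In either position, $b\leq h\leq a$ and $h^2$ is injective on $[0,\pi/2]$.

Write the ellipse as $\langle QP,P\rangle=1$ with $Q$ symmetric, so that $Q\gamma=N/h$. Any two boundary points satisfy $\langle QP_++QP_-,P_+-P_-\rangle=0$. This says that $\sin\varphi_+/h(\psi_+)=\sin\varphi_-/h(\psi_-)$. The billiard map therefore preserves Joachimsthal's integral
\[
J=\frac{\sin\varphi}{h(\psi)}.
\]
The invariant set $\{J<1/a\}$ has two components, separated by $\varphi=\pi/2$. By \eqref{eq:comparable} the billiard map sends small angles to small angles, so the component $U=\{J<1/a,\ \varphi<\pi/2\}$ is invariant.

On $U$ we use the coordinates $\psi$ and $J\in(0,1/a)$. The invariant area form becomes
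\[
\rho\sin\varphi\,d\psi\wedge d\varphi=J\mu_J(\psi)\,d\psi\wedge dJ,\qquad\mu_J=\frac{\rho h^2}{\sqrt{1-J^2h^2}}.
\]
Hence the billiard map preserves $\mu_J\,d\psi$ on each level curve of $J$ in $U$. In other words, it acts there as a translation in the variable
\[
\Theta_J(\psi)=\int_0^\psi\mu_J\Big/\int_0^\pi\mu_J,
\]
which satisfies $\Theta_J(\psi+\pi)=\Theta_J(\psi)+1$.

\subsection{Proof of Proposition~\ref{prop:ellipse}}

Let $p,q$ be coprime, with $\alpha:=\pi p/(2q)<\arcsin(b/a)$. Take a maximal $(p,q)$-chain satisfying \eqref{eq:null}. By \eqref{eq:step}, $\sum'\varphi_k=q\alpha$. Some $\varphi_k$ is thus at most $\alpha$. At this vertex $J\leq(\sin\alpha)/b<1/a$, so the whole chain lies in $U$. Some $\varphi_k$ is also at least $\alpha$, and so
\begin{equation}\label{eq:J}
\frac{\sin\alpha}a\leq J\leq\frac{\sin\alpha}b.
\end{equation}

The numbers $\Theta_J(\psi_k)$ form an arithmetic progression from $0$ to $p$, so they equal $kp/q$. The function $G_J=(nh)\circ\Theta_J^{-1}$ is continuous and $1$-periodic, and it depends continuously on $J$ in the uniform norm. Since $\sin\varphi_k=Jh(\psi_k)$ and $p,q$ are coprime, \eqref{eq:null} becomes
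\[
\frac1q\sum_{k=0}^{q-1}G_J(k/q)=0.
\]

Now fix any $\alpha\in(0,\arcsin(b/a))$, and take reduced fractions $p/q\to2\alpha/\pi$ with $q\to\infty$. Along a subsequence, the corresponding values of $J$ converge to a number $J\in(0,1/a)$ satisfying \eqref{eq:J}. The Riemann sums converge to $\int_0^1G_J$, so this integral vanishes. That is, $J$ is a zero of
\[
\Phi(J)=\int_0^{\pi/2}\frac{n\rho h^3}{\sqrt{1-J^2h^2}}\,d\psi
=\sum_{l\geq0}\binom{2l}l\frac{J^{2l}}{4^l}\int_0^{\pi/2}n\rho h^3\,h^{2l}\,d\psi,
\]
where we have used symmetry to reduce the integral to $[0,\pi/2]$.

The function $\Phi$ is analytic for $|J|<1/a$. Letting $\alpha\to0$ in \eqref{eq:J} shows that it has positive zeros accumulating at $0$, so all its Taylor coefficients vanish. Thus $n\rho h^3$ is orthogonal on $[0,\pi/2]$ to every polynomial in $h^2$. These polynomials are dense in the continuous functions by the Stone--Weierstrass theorem, because $h^2$ is injective. Hence $n=0$ on $[0,\pi/2]$, and by symmetry everywhere.\qed

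\begin{thebibliography}{99}

\bibitem{AD} S. Ayub and J. De Simoi, \emph{Numerical evidence of dynamical spectral rigidity of ellipses among smooth $\ZZ_2$-symmetric domains}, arXiv:2006.06042.

\bibitem{Bialy} M. Bialy, \emph{Mather $\beta$-function for ellipses and rigidity}, Entropy \textbf{24} (2022), 1600.

\bibitem{BM} M. Bialy and A. E. Mironov, \emph{The Birkhoff--Poritsky conjecture for centrally-symmetric billiard tables}, Ann. of Math. (2) \textbf{196} (2022), 389--413.

\bibitem{Birkhoff} G. D. Birkhoff, \emph{On the periodic motions of dynamical systems}, Acta Math. \textbf{50} (1927), 359--379.

\bibitem{DKW} J. De Simoi, V. Kaloshin and Q. Wei, \emph{Dynamical spectral rigidity among $\ZZ_2$-symmetric strictly convex domains close to a circle} (Appendix B coauthored with H. Hezari), Ann. of Math. (2) \textbf{186} (2017), 277--314.

\bibitem{FKS} C. Fierobe, V. Kaloshin and A. Sorrentino, \emph{A billiard table close to an ellipse is deformationally spectrally rigid among dihedrally symmetric domains}, arXiv:2511.20062.

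\bibitem{GM} V. Guillemin and R. Melrose, \emph{An inverse spectral result for elliptical regions in $\RR^2$}, Adv. Math. \textbf{32} (1979), 128--148.

\bibitem{HZ} H. Hezari and S. Zelditch, \emph{$C^\infty$ spectral rigidity of the ellipse}, Anal. PDE \textbf{5} (2012), 1105--1132.

\bibitem{Huang} G. Huang, \emph{Interior caustics and rigidity near noncircular ellipses}, arXiv:2610.24848.

\bibitem{KS} V. Kaloshin and A. Sorrentino, \emph{On the local Birkhoff conjecture for convex billiards}, Ann. of Math. (2) \textbf{188} (2018), 315--380.

\bibitem{Lazutkin} V. F. Lazutkin, \emph{Existence of caustics for the billiard problem in a convex domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 186--216.

\bibitem{PT} G. Popov and P. Topalov, \emph{From K.A.M. tori to isospectral invariants and spectral rigidity of billiard tables}, arXiv:1602.03155.

\bibitem{Siburg} K. F. Siburg, \emph{The principle of least action in geometry and dynamics}, Lecture Notes in Math. 1844, Springer, 2004.

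\bibitem{Tabach} S. Tabachnikov, \emph{Geometry and billiards}, Student Math. Library 30, Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
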